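\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Framed submanifolds are leaves]{Framed submanifolds of Euclidean space are leaves in the same codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every open $n$-manifold, $n\geq 3$, properly embedded in $\R^{n+q}$ with trivial normal bundle, $q\geq 2$, is diffeomorphic to a proper leaf of a codimension $q$ foliation of a closed manifold. The foliation has smooth leaves and is transversely $C^0$. In particular, codimension two suffices, in every dimension, for all contractible manifolds, including every exotic $\R^4$. In addition, a single codimension two foliation of a closed manifold is constructed that has every domain of $\R^n$ among its leaves.
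\end{abstract}

\maketitle

\section{Introduction}

The realization problem of J. Sondow \cite{Sondow} asks which manifolds occur as leaves of foliations of compact manifolds. We shall call a manifold \emph{open} if it is connected, noncompact and without boundary. Manifolds are smooth unless otherwise stated. Most of the published work on the problem concerns codimension one:

\begin{itemize}
\item Every open surface is a leaf, by J. Cantwell and L. Conlon \cite{CC}.
\item From dimension $3$ on there are open manifolds that are not homeomorphic to any leaf, even in class $C^0$. This is due to E. Ghys \cite{Ghys85}; see also \cite{INTT,AH,SS}.
\item Some exotic $\R^4$'s are not diffeomorphic to any leaf of a $C^2$ foliation \cite{MS}.
\end{itemize}

The corresponding problem in codimension two or more is stated, for instance, in \cite{Schweitzer}. Ghys \cite[pp.~396--399]{Ghys95} realized in codimension two the manifolds obtained by gluing copies of two compact blocks along a line. C. Meni\~no Cot\'on \cite{Menino} found, among the perturbations of these manifolds, codimension two leaves that are not leaves of any $C^2$ codimension one foliation. He also asked whether a $C^0$ nonleaf can be a proper leaf in higher codimension. These constructions depend on the manifold being a chain of finitely many kinds of blocks. If the ambient space is only required to be a compact foliated space, there is no obstruction at all \cite{AB}.

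The present work gives a realization theorem that assumes nothing about how the topology is organized at infinity. Its only hypothesis is the existence of an embedding, and no codimension is lost.

\begin{defn}[Class $C^{\infty,0}$]
A topological foliation of a smooth manifold is of class $C^{\infty,0}$ if it has foliated charts $\Phi(x,y)$ such that each plaque $\Phi(\cdot,y)$ is a smooth immersion and all the derivatives $\partial_x^\alpha\Phi$ are continuous in $(x,y)$. A leaf is \emph{proper} if it is embedded.
\end{defn}

Such a foliation has smooth leaves and a continuous tangent plane field. In Section~\ref{s:plugs} we fix a closed $(n+q)$-manifold $N_{n,q}$ with universal cover $\R^{n+q}$. It is the product of $T^{q-2}$ with a $T^{n+1}$-bundle over the circle.

\begin{thmA}\label{Thm1}
Let $n\geq 3$ and $q\geq 2$. Let $M$ be an open $n$-manifold that embeds properly in $\R^{n+q}$ with trivial normal bundle. Then $M$ is diffeomorphic to a proper leaf without holonomy of a $C^{\infty,0}$ foliation of codimension $q$ on $N_{n,q}$.
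\end{thmA}

The leaf that we construct lifts diffeomorphically to a closed submanifold of $\R^{n+q}$ with trivial normal bundle. So the hypothesis characterizes the leaves of this kind. The statement fails for $q=1$ (Remark~\ref{r:Ghys}). In codimension two it has the following consequence.

\begin{cor}\label{c:two}
For $n\geq 3$, each of the following open $n$-manifolds is diffeomorphic to a proper leaf of a $C^{\infty,0}$ codimension two foliation on $N_{n,2}$:
\begin{enumerate}
\item every orientable manifold that embeds properly in $\R^{n+2}$, for instance every connected nonsingular closed complex hypersurface of $\C^m$, with $n=2m-2$;
\item every orientable manifold that embeds, properly or not, in $\R^{n+1}$;
\item every contractible manifold, for instance the Whitehead manifold and every exotic $\R^4$.
\end{enumerate}
\end{cor}

Ghys' $3$-dimensional nonleaf belongs to the second class, so the codimension in the corollary cannot be lowered. For open subsets of Euclidean space one foliation is enough.

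\begin{thmA}\label{Thm2}
For every $n\geq 1$ there is a $C^{\infty,0}$ codimension two foliation on $N_{n,2}$ such that every nonempty connected open subset of $\R^n$ is diffeomorphic to one of its proper leaves. If $n=2m$, it is a foliation by complex manifolds and every bounded domain of $\C^m$ is biholomorphic to a leaf.
\end{thmA}

In particular, the leaves of this one foliation represent all connected countable complexes of dimension less than $n/2$ up to homotopy.

The idea of the proof is the following. An open manifold can be spread over $\R^n$ by a local diffeomorphism, but the resulting flat metric is incomplete in general, whereas a leaf of a compact manifold must be complete. In the suspension of an Anosov automorphism, moving along the flow expands the unstable leaves. We place $M$ almost parallel to these leaves and let it drift along the flow, more and more slowly, as one goes to infinity in $M$. The expansion makes $M$ complete and asymptotically tangent to the unstable foliation, whatever its topology is. A Denjoy blow-up then provides the room needed to insert it as an actual leaf.

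The blow-up is a form of Smale's derived-from-Anosov construction \cite{SmaleDS}, and the gaps of a Denjoy minimal set are also where the proper leaves of \cite{Menino} lie. To put $M$ in position we use Gromov's theorem on directed embeddings, in the form given in \cite{EM}, and the straightening of a normal vector field as in \cite{RS}. The method gives no transverse differentiability, and it only applies to parallelizable manifolds. We return to both points in the last section.

\section{Plugs and their insertion in a closed manifold}\label{s:plugs}

Set $p=q-1\geq 1$. Write the points of $\R^{n+q}$ as $(x,s,t)\in\R^n\times\R^p\times\R$ and let $\pi(x,s,t)=(x,s)$. The \emph{horizontal} foliation is the one with leaves $\R^n\times\{(s,t)\}$. An immersed $n$-manifold in $\R^{n+q}$, or in $\R^{n+p}$, will be called \emph{graphical} if $x$ restricts to a local diffeomorphism on it.

\begin{defn}[Plug]
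A \emph{plug} is a $C^\infty$ foliation of $\R^{n+q}$ by graphical leaves that is horizontal outside $[-2,2]^{n+p}\times[0,\infty)$.
\end{defn}

No condition is imposed as $t\to+\infty$. A leaf may escape in that direction over a bounded region of $\R^n$, so it need not be a covering of $\R^n$.

Let us define $N_{n,q}$. By Rouch\'e's theorem, the polynomial $z^{n+1}-3z^n-1$ has $n$ roots in the open unit disk. The remaining root is real and greater than $3$. Consider the inverse of its companion matrix, which belongs to $GL_{n+1}(\Z)$. In suitable linear coordinates it becomes a map
\[
(x,s_1)\mapsto(Bx,\mu s_1)
\]
that preserves a lattice $\Lambda\subset\R^n\times\R$. Here $0<\mu<1$, and there is $\kappa>0$ such that $\|B^{-k}\|=O(e^{-\kappa k})$ as $k\to+\infty$.

Let $G=\Lambda\rtimes\Z$ be the group generated by the translations of $\Lambda$ and by
\[
a(x,s_1,t)=(Bx,\mu s_1,t-1).
\]
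Set $s'=(s_2,\dots,s_p)$ and $\Gamma=G\times(10\Z)^{p-1}$, where the second factor translates $s'$. This group acts freely, properly discontinuously and cocompactly on $\R^{n+q}$. We define $N_{n,q}=\R^{n+q}/\Gamma$.

\begin{prop}\label{p:insertion}
Let $\PP$ be a plug. There exist a $\Gamma$-invariant $C^{\infty,0}$ foliation $\FF$ of $\R^{n+q}$ with graphical leaves and an open topological embedding
\[
\iota:\R^n\times(-3,3)^p\times\R\to\R^{n+q}
\]
such that:
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item $\iota$ preserves $x$ and maps each leaf of $\PP$ in its domain diffeomorphically onto a leaf of $\FF$;
\item the $\Gamma$-translates of the image of $\iota$ are pairwise disjoint;
\item $\iota$ is a proper map on $\R^n\times[-2,2]^p\times\R$.
\end{enumerate}
\end{prop}

\begin{proof}
We divide the proof into five steps.

\medskip
\noindent\textbf{Step 1: Reparametrizing the height.}

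Let $D_1,\dots,D_n$ be the commuting vector fields tangent to $\PP$ that project to the $\partial/\partial x_i$. We claim that, after changing $t$ by an increasing diffeomorphism of $\R$,
\begin{equation}\label{e:decay}
e^{-\kappa|\alpha|t}D^\alpha y\ \text{ tends to $0$ at infinity in }\R^{n+q}
\end{equation}
for every multi-index $\alpha\neq 0$ and every coordinate $y\in\{s_1,\dots,s_p,t\}$.

Write $r$ for the original height. Choose a smooth function $V_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[2,\infty)$, with $V_0'<0$ in between. Set $V_j(r)=V_0(r-j)$. Choose also a smooth unbounded function $V_-$ that vanishes on $[1,\infty)$ and has negative derivative on $(-\infty,1)$.

For $\beta\neq0$, the functions $D^\beta(V_j(r))$ and $V_j(r)D^\beta s_i$ have compact support. So there are $\varepsilon_j\in(0,2^{-j}]$ such that
\[
\varepsilon_j|D^\beta(V_j(r))|\leq 2^{-j},\qquad \varepsilon_j|V_j(r)D^\beta s_i|\leq 2^{-j}\qquad\text{for } 0<|\beta|\leq j \text{ and all } i.
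\]
Then $v=V_-(r)+\sum_{j\geq0}\varepsilon_jV_j(r)$ is a decreasing diffeomorphism $\R\to(0,\infty)$. For each $\beta\neq 0$, both $D^\beta v$ and $vD^\beta s_i$ tend uniformly to $0$ as $r\to+\infty$.

Define the new height by $v=e^{-\kappa t}$. The derivative $D^\alpha t$ is a linear combination of terms $v^{-l}D^{\beta_1}v\cdots D^{\beta_l}v$, with $1\leq l\leq|\alpha|$ and all $\beta_i\neq 0$. Hence $v^{|\alpha|}D^\alpha y\to0$ uniformly as $t\to+\infty$, for $y=t$ as well as for $y=s_i$. These functions vanish outside $[-2,2]^{n+p}\times[t_0,\infty)$ for some $t_0$, and \eqref{e:decay} follows.

\medskip
\noindent\textbf{Step 2: Opening a gap.}

No nonzero vector of $\Lambda$ lies in $\R^n\times\{0\}$, because its images under $B^{-k}$ would tend to $0$. Therefore the affine action of $G$ on the $s_1$-line is faithful. Since $G$ is countable, some point $\sigma$ of that line has trivial stabilizer.

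Blow up the orbit of $\sigma$ in the manner of Denjoy. This gives a new action of $G$ on $\R$ by increasing homeomorphisms, together with a continuous, proper, nondecreasing surjection $h:\R\to\R$ that semiconjugates it to the affine action. We can assume that $h^{-1}(\sigma)=J=[-3,3]$. The translates of $J$ are pairwise disjoint, and they are the only nontrivial fibers of $h$.

Let $X$ denote $\R^{n+q}$ with the action of $\Gamma$ obtained by using the new action on $s_1$ and the old one on $x,s',t$. The map $(x,s_1,s',t)\mapsto(x,h(s_1),s',t)$ is proper and equivariant, so this action is properly discontinuous. The translates of the box
\[
C=\R^n\times[-3,3]^p\times\R\subset X
\]
are pairwise disjoint. The box is saturated by $\PP$, and $\PP$ is horizontal near $\partial C$.

Let $\GG$ be the $\Gamma$-invariant partition of $X$ that agrees with $\gamma\PP$ on $\gamma C$, for each $\gamma\in\Gamma$, and is horizontal elsewhere. We call its elements leaves. On each leaf $x$ is a local coordinate, $h(s_1)$ is constant, and $s',t$ are smooth functions of $x$. From now on $D^\alpha$ denotes differentiation with respect to $x$ along these leaves.

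\medskip
\noindent\textbf{Step 3: The translates of the plug flatten out.}

Let $y\in\{s_2,\dots,s_p,t\}$ and $\alpha\neq 0$, and let $Q\subset X$ be compact. We claim that
\begin{equation}\label{e:flat}
\sup_{Q\cap\gamma C}|D^\alpha y|\to0\qquad\text{as }\gamma\to\infty\text{ in }\Gamma,
\end{equation}
where the supremum over the empty set is $0$.

An element $\gamma$ acts on $y$ by a translation. For some $k\in\Z$, it acts on $t$ by $t\mapsto t-k$ and on $x$ by an affine map with linear part $B^k$. Suppose that $z\in C$, $\gamma z\in Q$ and $D^\alpha y(\gamma z)\neq0$. Then $t(z)\geq t_0$, and $|t(z)-k|$ is bounded in terms of $Q$. In particular $k$ is bounded below. The chain rule gives
\[
|D^\alpha y(\gamma z)|\leq c\,e^{-\kappa|\alpha|t(z)}\max_{|\beta|=|\alpha|}|D^\beta y(z)|,
\]
where $c$ depends only on $Q$ and $\alpha$. By \eqref{e:decay}, the right-hand side exceeds a given $\varepsilon>0$ only for $z$ in a compact set. Only finitely many translates of that set meet $Q$, and this proves \eqref{e:flat}.

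The function $D^\alpha y$ is a sum of continuous functions with disjoint supports, one in each box. By \eqref{e:flat} the sum converges uniformly on compact sets. Hence $D^\alpha y$ is continuous on $X$.

\medskip
\noindent\textbf{Step 4: Foliated charts.}

Fix $(x_0,\xi_0)\in\R^n\times\R^q=X$. Let $Q$ be the compact set of points where each of $x$, $h(s_1)$ and $(s',t)$ is within distance $2$ of its value at $(x_0,\xi_0)$. The first leafwise derivatives of $(s',t)$ are bounded on $Q$. Hence there are a ball $U$ centered at $x_0$ and an open neighborhood $Y$ of $\xi_0$ such that, for $\xi\in Y$, the lift of a radius of $U$ to the leaf through $(x_0,\xi)$ cannot leave $Q$. Each $Q\cap\gamma C$ is compact, so these lifts exist along the whole radius. They form the graph of a map $u(\cdot,\xi):U\to\R^q$, and this graph is an open subset of the leaf.

Let us check that $u$ is continuous. Let $\xi_j\to\xi$ in $Y$. After passing to a subsequence, there are two cases.
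\begin{itemize}
\item All the points $(x_0,\xi_j)$ lie in one box. Then $u(\cdot,\xi_j)\to u(\cdot,\xi)$ locally uniformly, because the box is closed and $\PP$ is smooth.
\item Each box contains only finitely many of them. Then $(x_0,\xi)$ is not interior to any box, so $u(\cdot,\xi)$ is constant. Each $u(\cdot,\xi_j)$ is either constant or has its graph in $Q\cap\gamma_jC$, where $\gamma_j\to\infty$. The oscillation of its components $(s',t)$ tends to $0$ by \eqref{e:flat}. Its component $s_1$ stays in $\gamma_jJ$. These intervals lie in a bounded set, are pairwise equal or disjoint, and each occurs only finitely often, so their lengths tend to $0$. Thus $u(\cdot,\xi_j)\to\xi$ uniformly.
\end{itemize}

Two such graphs that meet agree near the common point. Thus $\Phi(x,\xi)=(x,u(x,\xi))$ is injective, and it is an open embedding by invariance of domain. For the same reason, the changes of coordinates between these charts preserve the plaques. So $\GG$ is a topological foliation of $X$.

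\medskip
\noindent\textbf{Step 5: Returning to the smooth manifold.}

We look for an equivariant homeomorphism from $X$ to $\R^{n+q}$, with its affine action, of the form
\[
\Theta(x,s_1,s',t)=(x,\theta(x,s_1,t),s',t),
\]
such that all leafwise derivatives of $\theta$ are continuous.

Each point of $(x,t)$-space has a compact neighborhood $K$ and a number $\delta>0$ such that the $G$-translates of $\{(x,t)\in K,\ |h(s_1)-\sigma|\leq\delta\}$ are pairwise disjoint. Let $b(x,t)\geq0$ be a smooth function supported in $K$ and positive at the given point. Set
\[
g(s_1)=s_1\ \text{ on }J,\qquad g(s_1)=\pm3\max\{0,1-|h(s_1)-\sigma|/\delta\}\ \text{ for }\pm s_1>3.
\]
Extend $\psi=b(x,t)g(s_1)$ from its support to the $G$-translates of that support by the rule $\psi(\lambda a^kz)=\mu^k\psi(z)$, for $\lambda\in\Lambda$, and by zero elsewhere.

The function $g(s_1)$ is constant on every leaf outside $\{s_1\in J\}$. Over $J$, its leafwise derivatives are continuous and vanish for $|s_1|>2$. By Step 3, all leafwise derivatives of $\psi$ are therefore continuous. The increments of $\psi$ and of $h$ scale by the same factor under $G$. So, with $c=3\max b/\delta$, we have
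\[
\psi(x,\bar s_1,t)-\psi(x,s_1,t)\geq-c\,(h(\bar s_1)-h(s_1))\qquad\text{for }s_1<\bar s_1.
\]

Take countably many such functions $\psi_i$, with constants $c_i$, so that the sets $\{b_i>0\}$ cover $(x,t)$-space. Set
\[
\theta=h(s_1)+\sum_i\eta_i\psi_i.
\]
Here the $\eta_i>0$ are so small that $\sum\eta_ic_i\leq1/2$ and that the series and all its leafwise derivatives converge locally uniformly. As a function of $s_1$, $\theta$ increases by at least half as much as $h$ does. It is also strictly increasing on each translate of $J$. Hence $\Theta$ is a homeomorphism, and it is equivariant by construction.

The charts $\Theta\circ\Phi$ show that $\FF=\Theta(\GG)$ is of class $C^{\infty,0}$ and has graphical leaves. The required map $\iota$ is the reparametrization of Step 1 followed by $\Theta$.
\end{proof}

\section{Graphical position}

Set $E=(-1,1)^{n+p}$. A function will be called an \emph{exhaustion} if its sublevel sets are compact. The purpose of this section is to prove the following.

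\begin{prop}\label{p:graphical}
Let $M$ be as in Theorem~\ref{Thm1}. Then $M$ has a graphical embedding in $E\times(0,\infty)$ on which $t$ is an exhaustion.
\end{prop}

The $h$-principle for directed embeddings of open manifolds does not give this directly. It shrinks the manifold to a thin neighborhood of a spine, and so destroys properness. We shall apply it instead to one thin slab at a time, by means of the next lemma.

A \emph{framing} is a trivialization of the normal bundle. A graphical submanifold of $E$ has the \emph{vertical} framing $\partial/\partial s_1,\dots,\partial/\partial s_p$.

\begin{lemma}\label{l:Gromov}
Let $W\subset E$ be a compact framed $n$-manifold, and let $\Sigma$ be a possibly empty union of components of $\partial W$. Assume that $W$ is obtained from a collar of $\Sigma$ by attaching disjoint handles of index less than $n$. Assume also that, near $\Sigma$, it is graphical and vertically framed. Then there is a compactly supported isotopy of $E$, stationary near $\Sigma$, after which $W$ is graphical and its framing is homotopic to the vertical one relative to a neighborhood of $\Sigma$.
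\end{lemma}

\begin{proof}
We use the theorem on approximate integration of tangential homotopies \cite[Theorem 4.4.1]{EM}, in its relative version. Suppose we are given a homotopy of the tangent planes of a submanifold, and a polyhedron $K$ of positive codimension in that submanifold. The theorem provides a $C^0$-small diffeotopy of the submanifold, moving $K$ to $K'$, and an isotopy of a neighborhood of $K'$ whose tangent planes follow the given homotopy as closely as desired.

The space of pairs formed by an $n$-plane in $\R^{n+p}$ and a complementary $p$-frame is homotopy equivalent to the Stiefel manifold of $p$-frames, which is $(n-1)$-connected. So the tangent planes of $W$, together with the framing, can be deformed relative to a neighborhood of $\Sigma$ to the plane $\R^n\times\{0\}$ with the vertical frame.

Apply the theorem, relative to $\Sigma$, to the union $K$ of $\Sigma$ and the cores of the handles, extended down to $\Sigma$. The frames of the homotopy stay transverse to the submanifold during the resulting isotopy. Now shrink $W$ within itself into the given neighborhood of $K'$, keeping it fixed near $\Sigma$, and then apply that isotopy. The isotopy extension theorem completes the proof.
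\end{proof}

\begin{rem}\label{r:slabs}
Suppose that $(\pi,t)$ embeds a manifold in $E\times(0,\infty)$, that $\pi$ is an immersion on it, and that $t$ is an exhaustion. Then $\pi$ is injective on each compact level of $t$, and hence on a neighborhood of that level. So there are regular values $0=a_0<a_1<\cdots$, tending to infinity, such that $\pi$ embeds a neighborhood of each \emph{slab} $\{a_j\leq t\leq a_{j+1}\}$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{p:graphical}]
Choose a point of $\R^{n+q}\setminus M$ such that the distance to it is a Morse function on $M$. Since $q\geq2$, Sard's theorem gives a ray from this point that misses $M$. Polar coordinates identify the complement of the ray with $E\times(0,\infty)$. So we may assume that $M\subset E\times(0,\infty)$ and that $t$ is a Morse exhaustion of $M$.

\medskip
\noindent\textbf{Step 1: Sending the local maxima to infinity.}

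Let $P$ be the closed discrete set of local maxima of $t$ on $M$. From each $m\in P$ draw a ray in $E\times(0,\infty)$, vertical near $m$, along which $t$ increases to infinity with positive derivative. Since $q\geq2$, general position makes these rays pairwise disjoint and disjoint from $M\setminus P$. They form a locally finite family.

A thin neighborhood of the ray from $m$ has product coordinates that preserve $t$. In these coordinates $M$ is the graph of $t=t(m)-|u|^2$ over a small $n$-disk. Replace this graph by the graph of $t=g(|u|)$ over the punctured disk. Here $g'<0$, $g$ tends to $+\infty$ at $0$, and the two graphs agree near the boundary.

We obtain an embedding of $M_1=M\setminus P$ on which $t$ is a Morse exhaustion with no local maxima. It is regularly homotopic to the restriction of the old embedding, so its normal bundle is trivial.

To recover $M$ later, join the points of $P$ to infinity in $M$ by a locally finite family of pairwise disjoint, properly embedded smooth rays. This is possible because $n\geq3$ and because, for each compact $K\subset M$, all but finitely many points of $P$ lie in unbounded components of $M\setminus K$. Deleting the rays does not change the diffeomorphism type of $M$. Indeed, they have disjoint closed tubular neighborhoods, each of which is a half-space, and a half-space minus such a ray is diffeomorphic to the half-space relative to a collar of the boundary. Thus we have a closed $1$-dimensional submanifold $R\subset M_1$ such that
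\begin{equation}\label{e:recover}
M_1\setminus R\cong M.
\end{equation}

\medskip
\noindent\textbf{Step 2: Making $\pi$ an immersion.}

Let $(\nu_0,\dots,\nu_p)$ be a framing of $M_1$. At a critical point of $t$, the form $dt$ is a nonzero functional on the normal space. Rotate the framing near each critical point so that $dt(\nu_0)>0$ there.

The section $\nu_0$ of the normal bundle is now represented by a vector field $Z$ along $M_1$ with $dt(Z)>0$. Indeed, this condition is convex, and near a regular point it can be achieved by adding a tangent field. Normalize $Z$ so that $dt(Z)=1$. Extend it to $E\times(0,\infty)$, keeping $dt(Z)=1$, so that $Z=\partial/\partial t$ outside a closed neighborhood of $M_1$ on which $t$ is an exhaustion.

The flow of $Z$ gives a diffeomorphism that preserves $t$ and carries $Z$ to $\partial/\partial t$. After applying it, $\pi:M_1\to E$ is an immersion, framed by $\nu_1,\dots,\nu_p$.

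\medskip
\noindent\textbf{Step 3: Straightening the slabs.}

Choose the $a_j$ as in Remark~\ref{r:slabs}, with at most one critical value in each slab. Write $M_1^j=M_1\cap\{t\leq a_j\}$. Starting with $\pi_0=\pi$, we construct framed immersions $\pi_j:M_1\to E$, with $\pi_{j+1}=\pi_j$ on $M_1^j$, such that:
\begin{enumerate}[label=\textbf{B.\arabic*}]
\item\label{B1} $\pi_j$ is injective on every slab;
\item\label{B2} $\pi_j$ is graphical and vertically framed near $M_1^j$;
\item\label{B3} if $r\in R$ and $m\in M_1^j$ satisfy $\pi_j(m)=\pi_j(r)$ and $t(m)\geq t(r)$, then $m=r$.
\end{enumerate}

Given $\pi_j$, let $W$ be the slab $\{a_j\leq t\leq a_{j+1}\}$ and let $\Sigma$ be its lower boundary. Since there are no local maxima, Lemma~\ref{l:Gromov} applies to $\pi_j(W)$. So an ambient isotopy, stationary near $\pi_j(\Sigma)$, makes $W$ graphical.

Consider the compact $1$-dimensional set $S=\pi_j(R\cap M_1^j)$. By \ref{B3} and the local injectivity of $\pi_j$, the image of a thin collar of $\Sigma$ in $W$ meets $S$ only in $\pi_j(R\cap\Sigma)$. The cores of the handles of $W$ have dimension at most $n-1$, and $(n-1)+1<n+p$. Hence a $C^1$-small ambient isotopy, stationary near $\pi_j(\Sigma)$, moves the rest of the cores off $S$. This keeps $W$ graphical. A further ambient isotopy shrinks $W$ within itself into a thin neighborhood of the union of $\Sigma$ and the cores. The image of $W\setminus\Sigma$ now misses $S$.

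Let $\varphi$ be the diffeomorphism of $E$ that results from these three isotopies. It is the identity near $\pi_j(\Sigma)$. Define
\[
\pi_{j+1}=\pi_j\ \text{ on }\{t\leq a_j\},\qquad\pi_{j+1}=\varphi\circ\pi_j\ \text{ on }\{t\geq a_j\}.
\]
This is an immersion that satisfies \ref{B1} and \ref{B3}. By Lemma~\ref{l:Gromov}, the transported framing can be deformed so as to satisfy \ref{B2}.

The $\pi_j$ stabilize on compact sets to a graphical immersion $\pi_\infty$. The map $(\pi_\infty,t)$ is injective by \ref{B1}.

\medskip
\noindent\textbf{Step 4: Sending $R$ to infinity.}

For $m\in M_1$ set
\[
H(m)=\inf\{t(m')\ :\ \pi_\infty(m')=\pi_\infty(m),\ t(m')>t(m)\},
\]
with $\inf\emptyset=+\infty$. The fibers of $\pi_\infty$ meet each sublevel set of $t$ in a finite set, so $H>t$. By \ref{B3}, $H=+\infty$ on $R$.

The function $H$ is lower semicontinuous. To see this, suppose that $m_i\to m$ and $H(m_i)\leq c$. A subsequence of the corresponding points $m_i'$ converges to some $m'$. By local injectivity $m'\neq m$. Hence $t(m)<t(m')\leq c$, and so $H(m)\leq c$.

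Fix a Riemannian metric on $M_1$. For $j\geq1$ let $\chi_j:M_1\to[0,1]$ be a smooth function equal to $1$ near $R$ and supported in the open set
\[
\{H-t>j\}\cap\{\operatorname{dist}(\cdot,R)<1/j\}.
\]
Then $t'=t+\sum_j\chi_j$ is a smooth exhaustion of $M_1\setminus R$, and $t\leq t'<H$.

If $\pi_\infty(m)=\pi_\infty(m')$ and $t(m)<t(m')$, then
\[
t'(m)<H(m)\leq t(m')\leq t'(m').
\]
Hence $(\pi_\infty,t')$ is injective on $M_1\setminus R$. By \eqref{e:recover}, it is the desired embedding.
\end{proof}

\section{Realization of framed submanifolds}

It remains to find a plug that has the graphical submanifold as a leaf. The following lemma allows us to define the foliation only near the part of space that matters. Call a subset of $\R^{n+p}\times\R$ a \emph{lower set} if it contains $\{t\leq0\}$ and is stable under decreasing $t$.

\begin{lemma}\label{l:lower}
Let $A\subset O$ be lower sets, with $A$ closed and $O$ open in $\R^{n+q}$. There is a diffeomorphism $\Psi:\R^{n+q}\to O$ that preserves $(x,s)$ and is the identity on $A$.
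\end{lemma}

\begin{proof}
Choose a neighborhood $A'\subset O$ of $A$ that is closed in $\R^{n+q}$. Choose a smooth function $\rho:O\to[1,\infty)$ that equals $1$ on $A$ and satisfies $\rho\geq1/\operatorname{dist}(\cdot,\R^{n+q}\setminus O)$ outside $A'$. The map
\[
(x,s,t)\mapsto\Bigl(x,s,\int_0^t\rho(x,s,\tau)\,d\tau\Bigr)
\]
is a diffeomorphism of $O$ onto $\R^{n+q}$, because the integral diverges at both ends of each vertical line of $O$. Let $\Psi$ be its inverse.
\end{proof}

\begin{prop}\label{p:plug}
Let $M\subset E\times(0,\infty)$ be a connected graphical submanifold on which $t$ is an exhaustion. Then $M$ is a leaf without holonomy of a plug.
\end{prop}

\begin{proof}
Call a smooth map $f:\R^{n+q}\to\R^q$ \emph{admissible} if $\partial f/\partial(s,t)$ is everywhere invertible and $f=(s,t)$ outside $[-2,2]^{n+p}\times[0,\infty)$. The components of the fibers of an admissible map form a plug. If $f$ vanishes on $M$, then $M$ is open and closed in $f^{-1}(0)$, so it is a leaf without holonomy.

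Take the $a_j$ of Remark~\ref{r:slabs}. Starting with $f_0=(s,t)$, we construct admissible maps $f_j$ such that:
\begin{itemize}
\item $f_j$ vanishes on a neighborhood in $M$ of $M\cap\{t\leq a_j\}$;
\item $f_{j+1}=f_j$ on $\{t\leq a_j\}$.
\end{itemize}
Their limit is then the required map.

Write $a=a_j$ and $b=a_{j+1}$. Choose $\varepsilon>0$ so that $f_j=0$ on $M\cap\{t\leq a+2\varepsilon\}$, and so that
\[
W=M\cap\{a-\varepsilon\leq t\leq b+\varepsilon\}
\]
is a compact manifold embedded by $\pi$. For $w\in W$, consider the immersed curve in $\R^q$ and the complementary $p$-frame given by
\[
c_w(\tau)=f_j(\pi(w),\tau),\qquad\nu_w(\tau)=\frac{\partial f_j}{\partial s}(\pi(w),\tau).
\]

We use Smale's $h$-principle for immersed arcs in $\R^q$, $q\geq2$, in its parametric and relative form \cite{Smale,EM}. It states that a compact family of arcs, each equipped with a nowhere zero vector field, can be deformed to a family of immersed arcs equipped with their velocity fields. The deformation may be taken relative to the ends and to a closed set of parameters, provided the given fields are already the velocities near them.

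Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,a]$ and to $1$ near $[a+\varepsilon,\infty)$. Apply the $h$-principle on $[a,a+\varepsilon]$ to the arcs $c_w-\chi f_j(w)$, equipped with the fields $c_w'$. We obtain a smooth family of immersed curves $\tilde c_w:\R\to\R^q$ and a number $\delta>0$ such that
\begin{align*}
\tilde c_w(\tau)&=c_w(\tau)&&\text{if }\tau\leq a+\delta\text{ or }t(w)\leq a+\varepsilon,\\
\tilde c_w(\tau)&=c_w(\tau)-f_j(w)&&\text{if }\tau\geq a+\varepsilon.
\end{align*}
Since $c_w(t(w))=f_j(w)$, it follows that $\tilde c_w(t(w))=0$ for every $w\in W$.

The homotopy from $c_w'$ to $\tilde c_w'$ lifts to a homotopy of frames of $\R^q$. So there is a smooth family of $p$-frames $\tilde\nu_w(\tau)$, complementary to $\tilde c_w'(\tau)$, with $\tilde\nu_w(\tau)=\nu_w(\tau)$ for $\tau\notin(a+\delta,a+\varepsilon)$.

Since $\pi(W)$ is graphical and embedded, for small $\eta>0$ the pairs $(w,u)$ are coordinates on the open set
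\[
T=\{\pi(w)+(0,u)\ :\ w\in\operatorname{int}W,\ u\in\R^p,\ |u|<\eta\}\subset E.
\]
On $T\times\R$ define
\[
\tilde f(w,u,t)=f_j(w,u,t)+\bigl(\tilde c_w(t)-c_w(t)\bigr)+\bigl(\tilde\nu_w(t)-\nu_w(t)\bigr)u.
\]
When $x$ is fixed, $w$ is locally constant. Hence $\partial\tilde f/\partial(s,t)=(\tilde\nu_w,\tilde c_w')$ along $u=0$. For $t\notin[a,a+\varepsilon]$ this derivative equals $\partial f_j/\partial(s,t)$. By compactness, it is invertible on all of $T\times\R$ if $\eta$ is small. Moreover $\tilde f$ vanishes on $\operatorname{int}W$.

Extend $\tilde f$ by $f_j$ to the open lower set
\[
O=\{t<a+\delta\}\cup(T\times\R)\cup\bigl((\R^{n+p}\setminus\overline E)\times\R\bigr).
\]
Let $A\subset O$ be the closed lower set formed by $\{t\leq a\}$, by $(\R^{n+p}\setminus(-2,2)^{n+p})\times\R$, and by the downward vertical half-lines from the points of $M\cap\{a\leq t\leq b+\varepsilon/2\}$. Let $\Psi$ be given by Lemma~\ref{l:lower}. Then $f_{j+1}=\tilde f\circ\Psi$ is admissible, equals $f_j$ on $\{t\leq a\}$, and vanishes on $M\cap\{t\leq b+\varepsilon/2\}$.
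\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
By Propositions~\ref{p:graphical} and~\ref{p:plug}, $M$ is a closed embedded leaf, without holonomy, of a plug, and it lies in $E\times(0,\infty)$. The foliation $\FF$ of Proposition~\ref{p:insertion} descends to $N_{n,q}$. The image of $\iota$ projects homeomorphically onto an open saturated subset of $N_{n,q}$. So the closed graphical leaf $\iota(M)$ projects diffeomorphically onto a proper leaf without holonomy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Here $p=1$. Let $U_1,U_2,\dots$ be a basis of the topology of $(-1,1)^n$. Identify $\{0,1\}^{\mathbb N}$ with a Cantor set in $(-1,1)$. Choose open sets $I_i\subset(-1,1)$ that meet this Cantor set exactly in $\{\omega:\omega(i)=1\}$, and set
\[
U=\bigcup_i\,U_i\times I_i\subset E.
\]
Every open set $\Omega\subset(-1,1)^n$ is the slice of $U$ at $s=\omega$ for some $\omega$.

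Apply Lemma~\ref{l:lower} to
\begin{align*}
O&=\{t<1\}\cup(U\times\R)\cup\bigl((\R^{n+1}\setminus\overline E)\times\R\bigr),\\
A&=\{t\leq0\}\cup\bigl((\R^{n+1}\setminus(-2,2)^{n+1})\times\R\bigr).
\end{align*}
The pullback by $\Psi$ of the horizontal foliation of $O$ is a plug. If $\Omega$ is nonempty and connected, then $\Omega\times\{(\omega,2)\}$ is a closed leaf of the horizontal foliation of $O$. So Proposition~\ref{p:insertion} gives a single foliation of $N_{n,2}$ in which every such $\Omega$ is a proper leaf. Since $\R^n\cong(-1,1)^n$, the first assertion follows.

If $n=2m$, the roots of $z^{n+1}-3z^n-1$ are simple and only the one greater than $3$ is real. We can then identify $\R^n$ with $\C^m$ so that $B$ is complex linear. The group $\Gamma$ acts on $x$ by complex affine maps, so $x$ defines a leafwise complex structure on the quotient foliation. Since $\Psi$ and $\iota$ preserve $x$, the leaf found above is biholomorphic to $\Omega$. Every bounded domain can be rescaled to fit in $(-1,1)^n$.
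\end{proof}

\section{Examples and optimality}

\subsection{Leaves in codimension two}

\begin{proof}[Proof of Corollary~\ref{c:two}]
(1) The normal bundle is an oriented plane bundle. Its Euler class is the restriction of the Poincar\'e dual of $M$, which lies in $H^2(\R^{n+2};\Z)=0$. So the bundle is trivial and Theorem~\ref{Thm1} applies.

(2) The graph of an exhaustion is a proper embedding in $\R^{n+2}$, so (1) applies.

(3) By (2), it is enough to know that $M\times\R$ is diffeomorphic to $\R^{n+1}$. For $n\geq4$ this is a theorem of J. Stallings \cite{Stallings}. For $n=3$, by \cite{McMillan} and the Poincar\'e conjecture, $M$ is an increasing union of handlebodies. Each compact subset of $M\times\R$ then lies in a regular neighborhood of a finite graph. By general position, this neighborhood can be isotoped into a smooth ball. Thus $M\times\R$ is an increasing union of smooth balls, and so it is diffeomorphic to $\R^4$.
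\end{proof}

\begin{rem}[Ghys' nonleaves]\label{r:Ghys}
The $C^0$ nonleaves of \cite{Ghys1985} are connected sums of $\R^n$ with closed manifolds of fundamental group $\Z_\ell$, one for each odd prime $\ell$; see also \cite{SS}. For $n=3$ the summands are lens spaces.

Let $L^\circ_\ell$ be such a lens space with an open ball removed. It embeds in $\R^4$ \cite{Zeeman}. Joining disjoint copies of the $L_\ell^\circ$ by bands to the boundary of a $3$-dimensional half-space, we embed Ghys' $3$-manifold in $\R^4$. So it is a proper leaf in codimension two, as asked for in \cite{Menino}.

For $n\geq4$, one can take as summands the closed hypersurfaces $\partial(L^\circ_\ell\times D^{n-2})$ of $\R^{n+1}$. The resulting nonleaf is a properly embedded two-sided hypersurface of $\R^{n+1}$. Hence Theorem~\ref{Thm1} is false for $q=1$, for every choice of closed ambient manifold.
\end{rem}

\begin{cor}
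If $n\geq2d+1$, every connected countable CW complex of dimension at most $d$ is homotopy equivalent to a leaf of the foliation of Theorem~\ref{Thm2}. In particular, the fundamental groups of the leaves of one codimension two foliation of a closed $7$-manifold include all countable groups.
\end{cor}

\begin{proof}
Such a complex is homotopy equivalent to a locally finite simplicial complex of dimension at most $d$ \cite{Whitehead}. That complex embeds properly in $\R^n$, and we apply Theorem~\ref{Thm2} to an open regular neighborhood of it.
\end{proof}

\subsection{The least codimension}

Let $M$ be an open topological $n$-manifold. Let $e(M)$ be the least $p\geq1$ such that $M\times\R^p$ is homeomorphic to an open subset of $\R^{n+p}$. Let $c(M)$ be the least codimension of a $C^{\infty,0}$ foliation with a proper leaf homeomorphic to $M$, on a closed manifold whose universal cover is homeomorphic to a Euclidean space. Either number may be infinite. For simply connected leaves in such ambient manifolds, Theorem~\ref{Thm1} determines the least codimension to within one.

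\begin{prop}
If $M$ is simply connected and $n\geq5$, then $e(M)\leq c(M)\leq e(M)+1$.
\end{prop}

\begin{proof}
Suppose that $M\times\R^p$ is open in $\R^{n+p}$. By the product structure theorem \cite[Essay I]{KS}, this open set is diffeomorphic to $M'\times\R^p$ for some smoothing $M'$ of $M$. The graph of an exhaustion embeds $M'$ properly in $\R^{n+p+1}$ with trivial normal bundle. Theorem~\ref{Thm1} gives $c(M)\leq p+1$.

Conversely, a simply connected proper leaf of codimension $q$ lifts to an embedded leaf $L$ of the universal cover. Since $L$ has no holonomy, the foliation is defined near $L$ by a continuous map $g$ to $\R^q$, which is locally a transverse coordinate and vanishes on $L$. Let $r$ be the projection of a tubular neighborhood of $L$. Near $L$, its fibers are transverse to the continuous tangent plane field of the foliation. So $(r,g)$ is a local homeomorphism to $L\times\R^q$ near $L$. It therefore maps a neighborhood of $L$ homeomorphically onto a neighborhood of $L\times\{0\}$, and the latter contains an open copy of $L\times\R^q$. Hence $e(M)\leq q$.
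\end{proof}

\subsection{Regularity and other ambient manifolds}

Both the blow-up and the accumulation of the translates of the plug are controlled only in the transverse $C^0$ topology. In codimension one, the class of leaves depends on the transverse regularity \cite{Menino}. The manifolds above are natural candidates for the same phenomenon in codimension two.

\begin{quest}
Is every domain of $\R^n$ diffeomorphic to a leaf of a $C^1$ codimension two foliation of a closed manifold?
\end{quest}

Our leaves are parallelizable because they are spread over the unstable leaves of a linear automorphism. A model with nontrivial characteristic classes would be needed in order to replace $\R^{n+q}$ by other ambient manifolds.

\begin{quest}
Is there a constant $k$ such that every open manifold that embeds with trivial normal bundle and codimension $q$ in some closed manifold is a leaf of a codimension $q+k$ foliation of a closed manifold?
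\end{quest}

\end{document}
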